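\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\nset{\mathbb{N}}
\def\zset{\mathbb{Z}}
\def\Xset{\mathsf{X}}
\def\PP{\mathbb{P}}
\def\PE{\mathbb{E}}
\def\tv{\mathrm{TV}}
\def\Cset{\mathcal{C}}
\def\Aset{\mathcal{A}}
\def\Dset{\mathcal{D}}
\def\Mset{\mathcal{M}}
\def\tQ{\widetilde{Q}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eqdef}{:=}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[]{Necessary and sufficient conditions for subgeometric convergence of Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the subgeometric ergodic theorem for general Markov chains, answering a question left open in \cite{CF}. The distance to stationarity in $f$-norm and the $f$-weighted tail of the return time to a small set are shown to bound each other, up to geometric compounding. It follows that the Tuominen--Tweedie drift condition is necessary and sufficient for summable convergence, for every $f$ and every subgeometric rate $r$. It also follows that $(f,r)$-ergodicity is equivalent to a return-time condition \emph{with the same rate} whenever $1/r$ is O-subexponential. For every other log-concave rate this equivalence is false. As an application, we show that the polynomial rate of convergence of a Gibbs sampler does not depend on the scan.
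\end{abstract}

\maketitle

\section{Introduction and notation}
\label{sec:intro}

Consider a Markov chain $\{\Phi_n, n\geq 0\}$ on a general state space $\Xset$, with kernel $P$ and invariant probability $\pi$. The aim of this paper is to decide when the rate at which $P^n(x,\cdot)$ approaches $\pi$ can be read off from return times to a small set. For geometric rates the answer is classical: convergence, an exponential moment of the return time and a Foster--Lyapunov drift condition are all equivalent (\cite[Theorem 15.0.1]{MT}; see also \cite{GLR}). For slower rates the theory runs in one direction. Drift conditions give moments of return times, and these give convergence at a rate $r$ in a norm weighted by $f$, which is called $(f,r)$-ergodicity \cite{NT,TT,JR,DFMS}. The lack of a necessary and sufficient condition for this property is pointed out in \cite[Section 1]{DFMS}. Connor and Fort \cite{CF} record the converse as open, apart from the case $f=1$ for which they refer to \cite{TT}. They take a first step by deriving a state-dependent drift condition from a bound on $P^n(x,\cdot)-P^n(x',\cdot)$.

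We prove the converse for arbitrary $f$, with no loss in the rate, and determine its limits. For every subgeometric rate, the drift condition of \cite{TT} is equivalent to a summable form of convergence (Theorem~\ref{theo:drift}). For a class of rates $\Lambda_\star$ containing the logarithmic, polynomial and stretched exponential ones, $(f,r)$-ergodicity itself is equivalent to a tail condition on return times (Theorem~\ref{theo:main}). Among log-concave rates this class cannot be enlarged: outside it, the rate can be lost by changing the holding probability at a single state (Theorem~\ref{theo:sharp}). A second threshold occurs at $\exp(\sqrt n)$. Below it, a rate in total variation extends from one set of positive measure to almost every starting point; from that rate on it need not (Theorem~\ref{theo:threshold}).

Some special cases are known. For renewal sequences, and hence essentially for chains with an atom and $f=1$, Banach algebra methods relate the remainder in the renewal theorem to the tail of the increments under regularity assumptions on the rate \cite{Gr,EO,Fr}. For $f=1$ and polynomial weights, summability of mixing coefficients is related to moments of regeneration times in \cite{Bo} and \cite[Chapter 9]{Rio}. Lower bounds on subgeometric rates are obtained in \cite{BM}, starting from Lyapunov conditions. Our approach rests on an elementary inequality which holds for every Markov chain and does not involve a rate.

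We now fix the notation, following \cite{MT}. The $\sigma$-field of $\Xset$ is countably generated. Throughout, $f:\Xset\to[1,\infty]$ is measurable with $\pi(f)<\infty$. For a signed measure $\mu$ we put $\|\mu\|_f\eqdef|\mu|(f)$ and $\|\mu\|_\tv\eqdef|\mu|(\Xset)$. The kernel $P$ is \emph{ergodic} if $\|P^n(x,\cdot)-\pi\|_\tv\to0$ for all $x$. A phi-irreducible aperiodic kernel with an invariant probability is ergodic on a full absorbing set. We call $\Aset$ \emph{accessible} if $\pi(\Aset)>0$. A non-empty set $\Cset$ is \emph{small} if $P^m(x,\cdot)\geq\varepsilon\nu$ for all $x\in\Cset$, for some $m\geq1$, $\varepsilon\in(0,1)$ and probability $\nu$. Let
\[
\sigma_\Cset\eqdef\inf\{n\geq0:\Phi_n\in\Cset\},\qquad \tau_\Cset\eqdef\inf\{n\geq1:\Phi_n\in\Cset\}.
\]
For an initial law $\lambda$ and a set $\Cset$, the two quantities to be compared are
\[
d_\lambda(n)\eqdef\|\lambda P^n-\pi\|_f,\qquad h_\lambda(n)\eqdef\PE_\lambda\left[f(\Phi_n);\ \tau_\Cset\geq n\right].
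\]
We write $d_x,h_x$ when $\lambda=\delta_x$, and set $\beta_f(n)\eqdef\int\pi(dx)\,d_x(n)$. Thus $\beta\eqdef\beta_1$ is twice the $\beta$-mixing coefficient of the stationary chain.

Let $\Lambda$ be the set of unbounded non-decreasing functions $r:\nset\to[1,\infty)$ such that $\ln r(n)/n$ decreases to $0$. Every unbounded subgeometric rate in the sense of \cite{NT} has the same order as an element of $\Lambda$. For $r\in\Lambda$ and $n,k\geq0$,
\begin{equation}
\label{eq:rate}
r(n+k)\leq r(n)r(k),\qquad \lim_{n\to\infty}r(n+k)/r(n)=1 .
\end{equation}
Put $\Delta r(n)\eqdef r(n+1)-r(n)$. A non-negative sequence $a$ is \emph{null} if its terms are finite and tend to zero, and \emph{$r$-null} if $ra$ is null. Its envelope is $a^*(n)\eqdef\sup_{k\geq\max(n,0)}a(k)$, for $n\in\zset$. The kernel $P$ is \emph{$(f,r)$-ergodic} if $d_x$ is $r$-null for $\pi$-a.e.\ $x$, and \emph{$r$-ergodic} if this holds with $f=1$. This agrees with the definition in \cite{CF}, since $P^nf<\infty$ a.e.\ and a set of full measure contains a full absorbing set \cite[Proposition 4.2.3]{MT}.

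The paper is organised as follows. Section~\ref{sec:compare} compares $d_\lambda$ with $h_\lambda$. Section~\ref{sec:char} deduces the necessary and sufficient conditions, and Section~\ref{sec:opt} shows that they are optimal. Section~\ref{sec:appli} gives a state-dependent criterion and applies it to Gibbs samplers. The longer proofs are collected in Section~\ref{sec:proofs}.

\section{Comparison of convergence rates and return times}
\label{sec:compare}

We first bound a hitting time using the convergence of a single function. No irreducibility is assumed, and $\Cset$ is any measurable set.

\begin{theo}
\label{theo:hit}
Let $0\leq g\leq\un_\Cset$ be measurable with $p\eqdef\pi(g)\in(0,1)$, and let $\lambda$ be an initial law. Let $\xi,\eta$ be $\nset$-valued random variables such that, for all $n\geq0$ and $x\in\Cset$,
\begin{equation}
\label{eq:hit}
P^ng(x)-p\leq(1-p)\,\PP(\xi>n),\qquad p-\lambda P^ng\leq p\,\PP(\eta>n).
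\end{equation}
Then, for all $n$,
\[
\PP_\lambda(\sigma_\Cset>n)\leq\PP(\eta+\xi_1+\dots+\xi_G>n),
\]
where the $\xi_i$ are copies of $\xi$, $\PP(G\geq k)=(1-p)^k$, and all variables are independent. If equality holds throughout \eqref{eq:hit}, it holds in the conclusion.
\end{theo}

\begin{proof}
Write $\sigma=\sigma_\Cset$ and $F(n)=\PP_\lambda(\sigma>n)$ for $n\in\zset$. Take $\xi$ independent of the chain. Since $g$ vanishes off $\Cset$, the strong Markov property gives, for $n\geq0$,
\begin{align*}
\lambda P^ng=\PE_\lambda\left[P^{n-\sigma}g(\Phi_\sigma);\sigma\leq n\right]
&\leq p\,(1-F(n))+(1-p)\,\PP_\lambda(\sigma\leq n<\sigma+\xi)\\
&=p-F(n)+(1-p)\,\PE F(n-\xi).
\end{align*}
Hence $F(n)\leq p\,\PP(\eta>n)+(1-p)\PE F(n-\xi)$. For $n<0$ both sides equal $1$. Iterating yields
\[
F(n)\leq\sum_{k\geq0}p(1-p)^k\,\PP(\eta+\xi_1+\dots+\xi_k>n).
\]
Equality in \eqref{eq:hit} gives equality at each step.
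\end{proof}

For one state of a finite reversible chain started from $\pi$, the case of equality is a theorem of M.~Brown; see \cite[Section 4]{FL}. A related domination, by geometric sums of strong stationary times, is given in \cite{Da}.

\subsection{Domination by geometric sums}

Theorem~\ref{theo:hit} suggests the following way of comparing sequences. Given a null sequence $b$ and an integer $M\geq2$, let $Z,Z_1,Z_2,\dots$ be i.i.d.\ integer-valued variables with
\begin{equation}
\label{eq:Z}
\PP(Z>n)=\begin{cases}1,& n<M,\\ \min\{1,\,Mb^*(n-M)\},& n\geq M.\end{cases}
\end{equation}
Put $S_k\eqdef Z_1+\dots+Z_k$. Let $N\geq1$ be independent of the $Z_i$, with $\PP(N>k)=(1-1/M)^k$. We write $a\preceq b$ if, for some $M$,
\[
a(n)\leq M\,\PP(S_N>n)\qquad\text{for all }n\geq0.
\]
The right-hand side increases with $M$, so multiplicative constants in $a$ and $b$ play no role.

\begin{theo}
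\label{theo:compare}
Let $\Cset$ be accessible. Let $\Mset$ be a family of initial laws containing $\pi$ and every $\delta_x$, $x\in\Cset$. Set $D\eqdef\sup_{\lambda\in\Mset}d_\lambda$ and $H\eqdef\sup_{\lambda\in\Mset}h_\lambda$.
\begin{enumerate}[(i)]
\item Let $0\leq g\leq\un_\Cset$ with $\pi(g)>0$, and suppose that
\[
c(n)\eqdef\sup_{\lambda\in\Mset}\big\{|\lambda P^nf-\pi(f)|+|\lambda P^ng-\pi(g)|\big\}
\]
is null. Then $H\preceq c$. In particular, if $D$ is null then $H\preceq D$.
\item Suppose that $P$ is ergodic, $\Cset$ is small and $H$ is null. Then $D\preceq H$ and $\beta_f\preceq H$.
\end{enumerate}
\end{theo}

Any decay property preserved by $\preceq$ is therefore shared by $D$ and $H$. Geometric decay is one such property, because $S_N$ has an exponential moment when $Z$ has one; this recovers Kendall's theorem \cite[Chapter 15]{MT}. To describe two others, let $\Lambda_\star$ be the set of $r\in\Lambda$ for which
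\begin{equation}
\label{eq:S}
\sup_{n\geq1}\ \sum_{k=1}^n\frac{r(n)}{r(n-k)}\left(\frac1{r(k-1)}-\frac1{r(k)}\right)<\infty .
\end{equation}
Let $\zeta,\zeta'$ be independent with $\PP(\zeta>n)=\PP(\zeta'>n)=r(0)/r(n)$. Conditioning on $\zeta$ shows that \eqref{eq:S} is equivalent to
\begin{equation}
\label{eq:S2}
\sup_n\ r(n)\,\PP(\zeta+\zeta'>n)<\infty .
\end{equation}
In other words, the law of $\zeta$ is \emph{O-subexponential} \cite{SW}.

\begin{prop}
\label{prop:closure}
Let $b$ be null and $a\preceq b$.
\begin{enumerate}[(i)]
\item If $r\in\Lambda_\star$ and $b$ is $r$-null, then $a$ is $r$-null.
\item If $r\in\Lambda$ and $\sum_n\Delta r(n)b^*(n)<\infty$, then $\sum_n\Delta r(n)a^*(n)<\infty$.
\end{enumerate}
\end{prop}

Closure properties of this kind are classical \cite{CNW,SW}. We include a proof for completeness.

\subsection{Examples}
\label{ssec:examples}
The usual rates all belong to $\Lambda_\star$.

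{\em Logarithmic and polynomial rates.} If $r(2n)=O(r(n))$, then \eqref{eq:S2} follows from $\PP(\zeta+\zeta'>n)\leq2\PP(\zeta>n/2)$.

{\em Faster rates.} Let $r$ be log-concave and $q\eqdef\Delta\ln r$. For $k\leq n/2$ we have $r(n)/r(n-k)\leq e^{kq(k)}$. Moreover
\[
\PP(\zeta+\zeta'>n)\leq2\sum_{k\leq n/2}\PP(\zeta=k)\PP(\zeta>n-k)+\PP(\zeta>n/2)^2,
\]
and the last term is $O(1/r(n))$ by \eqref{eq:rate}. Hence $r\in\Lambda_\star$ as soon as $\sum_ke^{kq(k)}/r(k)<\infty$, a form of Pitman's criterion \cite{Pi}. This covers the rates $n^b\exp(cn^\gamma)$ with $c>0$ and $0<\gamma<1$, and the rates $\exp(cn/\ln^\gamma n)$ with $c,\gamma>0$.

{\em Rates outside $\Lambda_\star$.} If $\ln r$ is linear with slope $q$ on $[a,b]$, the sum in \eqref{eq:S} at $n=b$ is at least $(b-2a)q/r(a)$. So \eqref{eq:S} fails when $\ln r$ is concave and piecewise linear with long enough pieces.

\section{Characterisation of subgeometric ergodicity}
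\label{sec:char}

In this section $P$ is ergodic. We use the following fact \cite[Theorem 5.2.1]{MT}.
\begin{itemize}
\item[\textbf{R1}] Every accessible set contains an accessible set $\Cset_0$ such that, for some $m\geq1$ and $\varepsilon\in(0,1)$, we have $P^m(x,\cdot)\geq\varepsilon\,\pi(\,\cdot\mid\Cset_0)$ for all $x\in\Cset_0$.
\end{itemize}

\subsection{Tails of return times}

The next theorem is our main result.

\begin{theo}
\label{theo:main}
Let $r\in\Lambda_\star$. The following are equivalent:
\begin{enumerate}[(i)]
\item $d_x$ is $r$-null for all $x$ in some accessible set;
\item there is an accessible small set $\Cset$ for which $h_\pi$ and $\sup_{x\in\Cset}h_x$ are $r$-null.
\end{enumerate}
If they hold, then $\beta_f$ is $r$-null. Moreover, for $\Cset$ as in (ii) and any initial law $\lambda$, the sequence $d_\lambda$ is $r$-null if and only if $h_\lambda$ is.

In particular, $P$ is $(f,r)$-ergodic if and only if there is an accessible small set $\Cset$ such that
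\[
r(n)\,\PE_x\left[f(\Phi_n);\ \tau_\Cset\geq n\right]\longrightarrow0
\]
boundedly and uniformly on $\Cset$, in $L^1(\pi)$, and $\pi$-almost everywhere.
\end{theo}

\begin{proof}
Assume (i). By Egorov's theorem and R1, there is an accessible small set $\Cset$ on which $r(n)d_x(n)$ is bounded in $(n,x)$ and tends to zero uniformly. Apply Theorem~\ref{theo:compare}(i) with $\Mset=\{\pi\}\cup\{\delta_x:x\in\Cset\}$, and then Proposition~\ref{prop:closure}(i). This gives (ii). Conversely, Theorem~\ref{theo:compare}(ii) and the same proposition show that (ii) implies (i) and that $\beta_f$ is $r$-null. Adding $\lambda$ to $\Mset$ proves the assertion about $d_\lambda$. The last statement is the case $\lambda=\delta_x$.
\end{proof}

The criterion can be written as a family of drift inequalities. The kernel $P$ is $(f,r)$-ergodic if and only if there are an accessible small set $\Cset$ and measurable functions $V_n\geq0$ with
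\[
V_1\geq f+Pf,\qquad P(V_n\un_{\Cset^c})\leq V_{n+1}\quad(n\geq1),
\]
such that $\sup_\Cset V_n$, $\pi(V_n)$ and, for $\pi$-a.e.\ $x$, $V_n(x)$ are $r$-null. Indeed, any such family satisfies $V_n(x)\geq h_x(n)$ by induction, and $V_n(x)=h_x(n-1)+h_x(n)$ satisfies the inequalities.

Kac's formula \cite[Theorem 10.0.1]{MT} expresses $h_\pi$ in terms of excursions from $\Cset$:
\begin{equation}
\label{eq:kac}
h_\pi(n)=\int_\Cset\pi(dx)\,\PE_x\left[\sum_{k=n}^{\tau_\Cset}f(\Phi_k)\right],\qquad n\geq1.
\end{equation}
On a countable space we may take $\Cset$ to be any one state in Theorem~\ref{theo:compare}, and $h_x\leq h_\pi/\pi(\{x\})$. The criterion then reduces to a single limit.

\begin{coro}
\label{coro:countable}
Let $P$ be irreducible and ergodic on a countable space, let $o$ be a state, and let $r\in\Lambda_\star$. Then $P$ is $(f,r)$-ergodic if and only if $r(n)\,\PE_o\big[\sum_{k=n}^{\tau_o}f(\Phi_k)\big]\to0$.
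\end{coro}

\subsection{Necessity of the nested drift condition}

We now identify the mode of convergence to which the condition of Tuominen and Tweedie corresponds. Here the rate is arbitrary.

\begin{theo}
\label{theo:drift}
Let $r\in\Lambda$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\sum_n\Delta r(n)\sup_{k\geq n}\|P^k(x,\cdot)-\pi\|_f<\infty$ for all $x$ in some accessible set;
\item $\sum_nr(n)\,\|P^{n+1}(x,\cdot)-P^n(x,\cdot)\|_f<\infty$ for $\pi$-a.e.\ $x$;
\item $\sup_{x\in\Cset}\PE_x\big[\sum_{k=0}^{\tau_\Cset-1}r(k)f(\Phi_k)\big]<\infty$ for some small set $\Cset$;
\item there are a small set $\Cset$, a constant $b<\infty$ and functions $V_n:\Xset\to[1,\infty]$, with $V_0$ bounded on $\Cset$ and $\{V_0=\infty\}\subset\{V_1=\infty\}$, such that
\[
PV_{n+1}+r(n)f\leq V_n+b\,r(n)\un_\Cset,\qquad n\geq0.
\]
\end{enumerate}
\end{theo}

The new implication is (i)$\Rightarrow$(iii); the others follow readily from \cite{TT}. Conditions (iii) and (iv) are also equivalent to the state-dependent nested condition of \cite[Proposition 3.1]{CF}, when the set there is small and $V_0,S_0$ are bounded on it (working on a full absorbing set).

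\begin{coro}
\label{coro:drift}
Let $r,r'\in\Lambda$ satisfy $\sum_n\Delta r'(n)/r(n)<\infty$. If $P$ is $(f,r)$-ergodic, then the drift condition (iv) holds with the rate $r'$.
\end{coro}

This is immediate, since $d_x^*(n)=O(1/r(n))$ for $\pi$-a.e.\ $x$. For example, convergence at rate $n^p$ gives a drift condition at rate $n^p/\ln^{1+\epsilon}n$. One cannot take $r'=r$. A renewal chain with $\PP_0(\tau_0>n)\sim n^{-p-1}/\ln n$ converges at rate $n^p$ by Corollary~\ref{coro:countable}, although $\sum_nn^p\,\PP_0(\tau_0>n)=\infty$. This is why Theorem~\ref{theo:main} is stated with tails and not with moments.

\section{Optimality of the conditions}
\label{sec:opt}

In this section $f=1$ and $r$ is log-concave. All the rates produced by the single drift condition of \cite{DFMS} are log-concave \cite[Proposition 2.1]{DFMS}.

\subsection{The class of rates}

\begin{theo}
\label{theo:sharp}
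Let $r\in\Lambda\setminus\Lambda_\star$ be log-concave. There is an irreducible ergodic kernel $P$ on $\nset$ such that:
\begin{enumerate}[(i)]
\item $P$ is $r$-ergodic;
\item $\limsup_nr(n)\,\PP_\pi(\tau_\Cset\geq n)=\infty$ for every small set $\Cset$;
\item the kernel $P'$ obtained by replacing $P(0,\cdot)$ with $\frac12\delta_0+\frac12P(0,\cdot)$ is ergodic but not $r$-ergodic.
\end{enumerate}
\end{theo}

For log-concave $r$, the characterisation in Theorem~\ref{theo:main} is therefore valid for all chains \emph{if and only if} $r\in\Lambda_\star$. Part (iii) says more. Drift conditions with a defect on a small set, and conditions on the order of return-time tails, are unaffected by the change from $P$ to $P'$. No condition with this invariance can characterise $r$-ergodicity for such a rate.

\subsection{Dependence on the starting point}

Geometric convergence from an accessible set implies geometric convergence from almost every point, and both are equivalent to geometric $\beta$-mixing (see \cite{GLR,MS}). At subgeometric rates, $\beta$-mixing was deduced from a drift condition in \cite{MS}. The next result settles when the three properties are equivalent. It also shows that almost everywhere convergence cannot be removed from the criterion of Theorem~\ref{theo:main}.

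\begin{theo}
\label{theo:threshold}
Let $r\in\Lambda_\star$ be log-concave.
\begin{enumerate}[(i)]
\item Suppose that $\sum_n(\Delta\ln r(n))^2<\infty$. For an ergodic kernel, the following are equivalent: $r$-ergodicity; $d_x$ is $r$-null on an accessible set; $\beta$ is $r$-null.
\item Suppose that $\sum_n(\Delta\ln r(n))^2=\infty$. There is an ergodic kernel which has the last two properties but is not $r$-ergodic.
\end{enumerate}
\end{theo}

For $r(n)=\exp(cn^\gamma)$, the three properties are equivalent exactly when $\gamma<1/2$.

\section{Application to state-dependent drift and Gibbs samplers}
\label{sec:appli}

Here $f=1$, and $r\in\Lambda$ is log-concave with $r(2n)\leq\kappa r(n)$ for some constant $\kappa$. The main example is $r(n)=(1+n)^p$, $p>0$. Such a rate lies in $\Lambda_\star$ and has $\Delta\ln r(n)=O(1/n)$, so Theorem~\ref{theo:threshold}(i) applies.

\begin{lemma}
\label{lem:doubling}
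Let $a\geq0$ be finite and non-increasing, let $b$ be $r$-null, and let $\theta<1$. If $a(k+n)\leq\theta a(k)+b(n)$ for all $k$ and all large $n$, then $a$ is $r$-null.
\end{lemma}

\begin{proof}
Iteration gives $a(2^jn)\leq\theta^{2^j-1}a(n)+b(n)/(1-\theta)$. Fix $j\geq1$ with $\kappa^j\theta^{2^j-1}\leq1/2$. Then $(ra)(2^jn)\leq\frac12(ra)(n)+o(1)$, so $ra$ tends to zero along the powers of $2^j$. Monotonicity of $a$ and the doubling property give the full limit.
\end{proof}

\subsection{A state-dependent criterion}

\begin{prop}
\label{prop:state}
For an ergodic kernel $P$ the following are equivalent:
\begin{enumerate}[(i)]
\item $P$ is $r$-ergodic;
\item there are a small set $\Cset$, a constant $\delta>0$ and a measurable function $n:\Xset\to\{1,2,\dots\}$ such that $P^{n(x)}(x,\Cset)\geq\delta$ for all $x$, and $r(t)\,\pi\{x:n(x)>t\}\to0$;
\item $r(t)\,\PP_\pi(\tau_\Cset>t)\to0$ for some small set $\Cset$.
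\end{enumerate}
\end{prop}

With $W=1+\un_{\Cset^c}$, condition (ii) gives $P^{n(x)}W(x)\leq(1-\delta/2)W(x)+\un_\Cset(x)$, a subsampled drift condition of the kind studied in \cite{CF}. The rate of convergence is thus the stationary tail of the best subsampling time.

\begin{proof}
Assume (i), and let $\Cset$ be accessible and small. Let $n(x)$ be the first $n\geq1$ with $P^n(x,\Cset)\geq\pi(\Cset)/2$. Markov's inequality gives $\pi\{n>t\}\leq2\beta(t)/\pi(\Cset)$ for $t\geq1$, which proves (ii).

Assume (ii), and put $T(k)=\PP_\pi(\tau_\Cset>k)$. The Markov property at time $k$ and stationarity give $T(k+t)\leq(1-\delta)T(k)+\pi\{n>t\}$. Lemma~\ref{lem:doubling} yields (iii).

Assume (iii), with $P^m\geq\varepsilon\nu$ on $\Cset$. Fix $j$ such that $\|\nu P^j-\pi\|_\tv\leq1/2$. Let $t'=t+m+j$ and $\Aset=\{x:\PP_x(\tau_\Cset>t)>1/2\}$, so that $\pi(\Aset)\leq2T(t)$. For $x\notin\Aset$,
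\[
P^{t'}(x,\cdot)\geq\varepsilon\sum_{i\leq t}\PP_x(\tau_\Cset=i)\,\nu P^{t+j-i}\geq\frac\varepsilon2\,\pi_x,
\]
where $\pi_x$ is a probability with $\|\pi_x-\pi\|_\tv\leq1/2$. Hence $\|P^{t'}(x,\cdot)-\varepsilon\pi/2\|_\tv$ is at most $1-\varepsilon/4$ off $\Aset$, and at most $2$ on $\Aset$. For a signed measure $\mu$ with $\mu(\Xset)=0$ it follows that
\[
\|\mu P^{t'}\|_\tv\leq(1-\varepsilon/4)\|\mu\|_\tv+2|\mu|(\Aset).
\]
Take $\mu=P^k(y,\cdot)-\pi$ and integrate against $\pi(dy)$. This gives $\beta(k+t')\leq(1-\varepsilon/4)\beta(k)+8T(t)$. Lemma~\ref{lem:doubling} and Theorem~\ref{theo:threshold}(i) now give (i).
\end{proof}

\subsection{Gibbs samplers}

Let $P_1,\dots,P_d$ be Markov kernels which act on $L^2(\pi)$ as orthogonal projections, such as the conditional updates of a Gibbs sampler. A \emph{scan} is either a finite product in which every $P_i$ occurs, or a convex combination of the $P_i$ with positive weights. If one scan has a spectral gap then all do \cite{CLM}; see \cite{MH,KJQ} for extensions. Subgeometric $L^2$ bounds for two-component samplers are given in \cite{GRW}. We obtain the polynomial counterpart in total variation, with no change of exponent.

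\begin{theo}
\label{theo:gibbs}
Let $K$ and $K'$ be ergodic scans. Then $K$ is $r$-ergodic if and only if $K'$ is.
\end{theo}

The proof passes through a weak Poincar\'e inequality, as in \cite{RW,ALPW}. The converse theorem is what supplies this inequality from pointwise convergence.

\begin{proof}
Norms and inner products are those of $L^2(\pi)$. Let $\mathcal E(g)=\sum_i\|g-P_ig\|^2$. For each scan $K$ there is $c\in(0,1]$ such that, with $\delta(g)=\|g\|^2-\|Kg\|^2$,
\begin{equation}
\label{eq:scan}
c\,\mathcal E(g)\leq\delta(g),\qquad c\,|\langle g-Kg,g'\rangle|\leq\sqrt{\delta(g)\,\mathcal E(g')} .
\end{equation}
These are standard estimates for projections. For $K=\sum_iw_iP_i$, convexity gives $\delta(g)\geq\sum_iw_i\|g-P_ig\|^2$, and both follow. For $K=P_{i_l}\cdots P_{i_1}$, put $g_0=g$ and $g_j=P_{i_j}g_{j-1}$. Then $\delta(g)=\sum_j\|g_{j-1}-g_j\|^2$, so $\|g-P_{i_j}g\|^2\leq\|g-g_j\|^2\leq l\delta(g)$. The second estimate follows from $\langle g-Kg,g'\rangle=\sum_j\langle g_{j-1}-g_j,\,g'-P_{i_j}g'\rangle$. We use one constant $c$ for $K$, $K'$ and the adjoint of $K'$, which is also a scan.

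Suppose that $K$ is $r$-ergodic. Its coefficient $\beta$ is $r$-null by Theorem~\ref{theo:main}. Let $0\leq g\leq1$ and $I=\langle g-K^ng,g\rangle$. Note that $\sum_{j<n}\delta(K^jg)=\|g\|^2-\|K^ng\|^2\leq2I$. Telescoping, \eqref{eq:scan} and the Cauchy--Schwarz inequality give $cI\leq\sqrt{2I\,n\,\mathcal E(g)}$. Since $\mathrm{Var}_\pi(g)-I=\langle g,K^ng-\pi(g)\rangle\leq\beta(n)$, we obtain
\begin{equation}
\label{eq:wpi}
\mathrm{Var}_\pi(g)\leq2c^{-2}n\,\mathcal E(g)+\beta(n),\qquad n\geq1.
\end{equation}

Let $\Cset$ be accessible and small for $K'$, and let $J$ be multiplication by $\un_{\Cset^c}$. Put $v_j=(JK')^jJ1$ and $w(j)=\|v_j\|^2$. As $v_j$ vanishes on $\Cset$, we have $\mathrm{Var}_\pi(v_j)\geq\pi(\Cset)w(j)$. With $\alpha=c^3\pi(\Cset)/2$, \eqref{eq:scan} and \eqref{eq:wpi} give
\[
w(j+1)\leq w(j)-c\,\mathcal E(v_j)\leq\Big(1-\frac\alpha n\Big)w(j)+\frac\alpha n\,\frac{\beta(n)}{\pi(\Cset)} .
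\]
Thus $w(j+n)\leq e^{-\alpha}w(j)+\beta(n)/\pi(\Cset)$, and $w$ is $r$-null by Lemma~\ref{lem:doubling}. The same holds for $\hat w(j)=\|\hat v_j\|^2$, where $\hat v_j$ is defined from the adjoint of $K'$. For the chain with kernel $K'$,
\[
\PP_\pi(\tau_\Cset>2j+1)=\langle1,(JK')^{2j}J1\rangle=\langle\hat v_j,v_j\rangle\leq\sqrt{w(j)\hat w(j)} .
\]
Since $r$ is doubling, Proposition~\ref{prop:state}(iii) holds for $K'$.
\end{proof}

\section{Appendix: Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{theo:compare}}

We write $\tau=\tau_\Cset$. The letter $B$ denotes a finite constant which may change from line to line. Two consequences of the definition of $\preceq$ will be used: for $n\in\zset$ and $0\leq k\leq M$,
\begin{equation}
\label{eq:easy}
b^*(n-k)\leq\max\{1,b^*(0)\}\,\PP(Z>n),\qquad\PP(S_{N+1}>n)\leq2\,\PP(S_N>n).
\end{equation}
The second holds because $\PP(N=k)\leq2\PP(N=k+1)$. Both parts of the proof rest on the first-entrance decomposition
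\begin{equation}
\label{eq:entrance}
\lambda P^n=\PP_\lambda(\Phi_n\in\cdot\,,\ \tau\geq n)+\PE_\lambda\left[P^{n-\tau}(\Phi_\tau,\cdot);\ \tau<n\right].
\end{equation}

{\em Proof of (i).} Replacing $g$ by $g/2$, we may assume that $p=\pi(g)\leq1/2$. Define $Z$ by \eqref{eq:Z} with $b=c$ and $M\geq1/p$. For $\lambda\in\Mset$, the inequalities \eqref{eq:hit} hold for the initial law $\lambda P$, with $\xi$ distributed as $Z$ and $\eta$ as $Z-1$. The law of $\tau$ under $\PP_\lambda$ is that of $1+\sigma_\Cset$ under $\PP_{\lambda P}$. By Theorem~\ref{theo:hit}, $\tau$ is stochastically smaller than $S_N$.

Apply \eqref{eq:entrance} to $f$, and take $Z$ independent of the chain. By \eqref{eq:easy},
\begin{align*}
h_\lambda(n)&\leq c(n)+\pi(f)\,\PP_\lambda(\tau\geq n)+\PE_\lambda[c(n-\tau);\tau<n]\\
&\leq B\,\PP_\lambda(\tau+Z>n)\leq2B\,\PP(S_N>n),
\end{align*}
with $B$ independent of $\lambda$. Hence $H\preceq c$. The last assertion follows from $c\leq2D$.

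{\em Proof of (ii).} Put $D_\Cset=\sup_{x\in\Cset}d_x$.

{\bf Step 1: Delayed starts.} For $x\in\Cset$ and $j,n\geq0$,
\begin{equation}
\label{eq:delay}
h_{\delta_xP^j}(n)\leq(j+1)H^*(n).
\end{equation}
For $n\geq1$, the left-hand side is $\PE_x[f(\Phi_{j+n});\ \Phi_i\notin\Cset\text{ for }j<i<j+n]$. Split according to the last time $l\in\{0,\dots,j\}$ at which $\Phi_l\in\Cset$; the $l$th term is at most $H(j+n-l)$. For $n=0$, use $f(x)\leq H(0)$ if $j=0$, and $P^jf(x)=h_{\delta_xP^{j-1}}(1)$ if $j\geq1$. In particular, every $D_\Cset(j)$ is finite.

{\bf Step 2: Uniform convergence on $\Cset$.} The sequence $\gamma(n)=\sup_{x\in\Cset}\|P^n(x,\cdot)-\pi\|_\tv$ decreases to a limit $\gamma_\infty$. For any initial law $\lambda$,
\[
\|\lambda P^{2n}-\pi\|_\tv\leq2\PP_\lambda(\tau>n)+\gamma(n).
\]
For $x\in\Cset$, write $P^m(x,\cdot)=\varepsilon\nu+(1-\varepsilon)\lambda_x$. Since $f\geq1$, \eqref{eq:delay} gives $(1-\varepsilon)\PP_{\lambda_x}(\tau>n)\leq(m+1)H^*(n)$. Therefore
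\[
\gamma(m+2n)\leq\varepsilon\|\nu P^{2n}-\pi\|_\tv+(1-\varepsilon)\gamma(n)+2(m+1)H^*(n).
\]
Letting $n\to\infty$ shows that $\gamma_\infty=0$. Fix $k_0\geq1$ with $\gamma(k_0)\leq1/2$.

{\bf Step 3: A defective renewal inequality.} By \eqref{eq:entrance}, for all $y\in\Xset$,
\begin{equation}
\label{eq:dy}
d_y(n)\leq(1+\pi(f))\,h_y(n)+\PE_y[D_\Cset(n-\tau);\tau<n].
\end{equation}
For $x\in\Cset$ let $\mu_x=|P^{k_0}(x,\cdot)-\pi|$. This measure has mass at most $1/2$, and $h_{\mu_x}(n)\leq(k_0+2)H^*(n)$ by \eqref{eq:delay}. Since $P^{k_0}(x,\cdot)-\pi$ has total mass zero,
\begin{equation}
\label{eq:renewal}
d_x(k_0+n)\leq\int\mu_x(dy)\,d_y(n)\leq BH^*(n)+\PE_{\mu_x}[D_\Cset(n-\tau);\tau<n].
\end{equation}
Thus $D_\Cset(k_0+n)\leq BH^*(0)+\frac12\max_{j\leq n}D_\Cset(j)$, and $D_\Cset$ is bounded by induction.

Define $Z$ by \eqref{eq:Z} with $b=H$ and $M=2(k_0+2)$. The measure $2\PP_{\mu_x}(k_0+\tau\in\cdot)$ has mass at most $1$, and its tails are bounded by those of $Z$. The function $k\mapsto D_\Cset^*(n-k)$ is non-negative and non-decreasing. Taking envelopes in \eqref{eq:renewal} and using \eqref{eq:easy}, we get
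\[
D_\Cset^*(n)\leq B\,\PP(Z>n)+\tfrac12\,\PE D_\Cset^*(n-Z)
\]
for $n\geq k_0$. After enlarging $B$ this holds for all $n\in\zset$, because $\PP(Z>n)=1$ for $n<k_0$. Iteration gives
\[
D_\Cset^*(n)\leq B\sum_{k\geq0}2^{-k}\PP(S_{k+1}>n)\leq2B\,\PP(S_N>n).
\]

Finally, let $\lambda\in\Mset$. Under $\PP_\lambda$, $\tau$ is stochastically smaller than $Z$. Integrating \eqref{eq:dy} gives $\int\lambda(dy)d_y(n)\leq B\,\PP(S_{N+1}>n)$. The left-hand side bounds $d_\lambda(n)$, and equals $\beta_f(n)$ when $\lambda=\pi$. We conclude by \eqref{eq:easy}.

\subsection{Proof of Proposition~\ref{prop:closure}}

It suffices to treat $a=F$, where $F(n)=\PP(S_N>n)$. Put $\theta=1-1/M$.

{\em Proof of (i).} By \eqref{eq:rate}, $\PP(Z>n)$ is $r$-null. Let $\rho(n)=1/r(\max(n,0))$. Then
\[
\PE\rho(n-Z)-\rho(n)=\sum_{j=0}^{n-1}\PP(Z>j)\,\{\rho(n-j-1)-\rho(n-j)\}.
\]
For fixed $L$, the terms with $j<L$ sum to at most $\rho(n-L)-\rho(n)=o(\rho(n))$. By \eqref{eq:S}, the others sum to at most $B\rho(n)\sup_{j\geq L}r(j)\PP(Z>j)$, with $B$ independent of $L$. Hence $\PE\rho(n-Z)\sim\rho(n)$.

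We have $F(n)\leq\PP(Z>n)+\theta\,\PE F(n-Z)$. Fix $\theta'\in(\theta,1)$. Choose $n_0$ so that $\theta\PE\rho(n-Z)\leq\theta'\rho(n)$ and $\PP(Z>n)\leq\rho(n)$ for $n\geq n_0$. As $Z\geq1$, induction on $n$ gives $F\leq\max\{r(n_0),(1-\theta')^{-1}\}\,\rho$. So $\ell=\limsup_n F(n)/\rho(n)$ is finite.

Given $\ell'>\ell$, there is $L$ such that $F(k)\leq\ell'\rho(k)+\un_{k<L}$ for all $k\in\zset$. Then
\[
F(n)\leq2\PP(Z>n-L)+\theta\ell'\,\PE\rho(n-Z),
\]
whence $\ell\leq\theta\ell'$. It follows that $\ell=0$.

{\em Proof of (ii).} For an $\nset$-valued variable $Y$,
\begin{equation}
\label{eq:moment}
\PE r(Y)=r(0)+\sum_n\Delta r(n)\PP(Y>n).
\end{equation}
Thus $\PE r(Z-M)<\infty$, and $\PE r(Z)<\infty$ by \eqref{eq:rate}. Let $\omega=\PE[\sup_{n\geq n_0}r(n+Z)/r(n)]$. By \eqref{eq:rate} and dominated convergence, $\theta\omega<1$ for large $n_0$. Since $\PE r(n_0+S_k)\leq r(n_0)\omega^k$, we obtain $\PE r(S_N)<\infty$. By \eqref{eq:moment}, this is the claim.

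\subsection{A lemma on the split chain}

Let $\Cset_0,m,\varepsilon$ be as in R1. Set
\[
\nu=\pi(\,\cdot\mid\Cset_0),\qquad s=\varepsilon\un_{\Cset_0},\qquad Q=P^m,\qquad\tQ(x,\cdot)=Q(x,\cdot)-s(x)\nu .
\]
We also write $r_m(k)=r(mk)$; this rate belongs to $\Lambda$ if $r$ does.

\begin{lemma}
\label{lem:split}
Let $F\geq1$ be $\pi$-integrable and bounded on $\Cset_0$. Suppose that
\[
e(k)\eqdef|\nu Q^kF-\pi(F)|+\|\nu Q^k-\pi\|_\tv
\]
is null. Then $T(k)\eqdef\pi\tQ^kF$ satisfies $T\preceq e$. Moreover, $\pi\tQ^k=\pi(s)\sum_{j\geq k}\nu\tQ^j$ for all $k\geq0$.
\end{lemma}

\begin{proof}
Consider the split chain of $Q$ \cite[Chapter 5]{MT}. Its states are pairs $(x,i)$, where the mark $i$ equals $1$ with probability $s(x)$ and $0$ otherwise. The next position has law $\nu$ if $i=1$, and law $\tQ(x,\cdot)/(1-s(x))$ if $i=0$. Marking $\pi$ in this way gives an invariant law $\check\pi$.

Apply Theorem~\ref{theo:compare}(i) to this chain, with the weight $F$, the set $\alpha=\Cset_0\times\{1\}$ and $g=\un_\alpha$. From any point of $\alpha$, the position at time $k\geq1$ has law $\nu Q^{k-1}$. So $c(0)<\infty$ and $c(k)\leq e(k-1)$ for $k\geq1$. Also $h_{\check\pi}(k+1)=T(k)$. Increasing $M$ by one absorbs the shift, and $T\preceq e$.

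Finally $\pi\tQ=\pi-\pi(s)\nu$, so $\pi\tQ^j-\pi\tQ^{j+1}=\pi(s)\nu\tQ^j$. Sum over $j\geq k$ and use $T(j)\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:drift}}

Call $\lambda$ \emph{regular} if $\Gamma_\Aset(\lambda)\eqdef\PE_\lambda[\sum_{k<\tau_\Aset}r(k)f(\Phi_k)]$ is finite for every accessible $\Aset$. Petite and small sets coincide here \cite[Theorem 5.5.7]{MT}. We use the following result of \cite{TT}, restated in \cite[Theorem 1.1]{DFMS}.
\begin{itemize}
\item[\textbf{R2}] Conditions (iii) and (iv) are equivalent. If they hold, then $\delta_x$ is regular for $\pi$-a.e.\ $x$; there is an accessible set $\Dset$ with $\sup_{y\in\Dset}\Gamma_\Aset(\delta_y)<\infty$ for every accessible $\Aset$; and $\sum_nr(n)\|\lambda P^n-\mu P^n\|_f<\infty$ for all regular $\lambda,\mu$.
\end{itemize}

{\em (iii)$\Rightarrow$(ii).} Let $\delta_x$ be regular. The first visit to $\Aset$ strictly after $\tau_\Dset$ occurs at a time at least $2$. By \eqref{eq:rate},
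\[
\Gamma_\Aset(\delta_xP)\leq\Gamma_\Dset(\delta_x)+\PE_x[r(\tau_\Dset)]\sup_{y\in\Dset}\Gamma_\Aset(\delta_y)<\infty .
\]
Now apply R2 with $\lambda=\delta_xP$ and $\mu=\delta_x$.

{\em (ii)$\Rightarrow$(i).} By ergodicity, $d_x^*(n)\leq\sum_{k\geq n}\|P^{k+1}(x,\cdot)-P^k(x,\cdot)\|_f$. Multiply by $\Delta r(n)$ and sum over $n$.

{\em (i)$\Rightarrow$(iii).} The proof has two steps.

{\bf Step 1: A moment for the split chain.} If the series in (i) converges at $x$, then $d_x^*(n)\to0$, as $r$ is unbounded. Each $d_x(n)$ is finite a.e. We may therefore choose $\Cset_0$ in R1 so that $d_x^*(0)+\sum_n\Delta r(n)d_x^*(n)$ is bounded on $\Cset_0$. Put $e_0(n)=\int\nu(dx)d_x^*(n)$, and let $Y$ have tail $e_0/(1+e_0(0))$. By \eqref{eq:moment}, $\PE r(Y)<\infty$. Hence $\PE r_m(\lceil Y/m\rceil)\leq r(m)\PE r(Y)<\infty$, that is, $\sum_k\Delta r_m(k)e_0(mk)<\infty$.

Apply Lemma~\ref{lem:split} with $F=\sum_{l<m}P^lf$. This function is bounded on $\Cset_0$, and $e(k)\leq(m+1)e_0(mk)$. Proposition~\ref{prop:closure}(ii) gives $\sum_k\Delta r_m(k)T(k)<\infty$. Since $T(k)=\pi(s)\sum_{j\geq k}\nu\tQ^jF$, we obtain
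\[
\nu(U)<\infty,\qquad\text{where }U\eqdef\sum_{k\geq0}r_m(k)\,\tQ^kF .
\]

{\bf Step 2: A uniform moment.} Let $\Cset=\{x\in\Cset_0:U(x)\leq L\}$, and let $\nu'$ be the restriction of $\nu$ to $\Cset^c$. Choose $L$ so large that $\nu(\Cset)>0$ and $r(m)\,\nu'(U)\leq1/2$. Let $J$ be multiplication by $\un_{\Cset^c}$. Since $QJ=\tQ J+s\otimes\nu'$,
\[
(QJ)^kF\leq\tQ^kF+\sum_{j=1}^k(\tQ^{j-1}s)\ \nu'\big((QJ)^{k-j}F\big).
\]
Set $W_n=\sum_{k\leq n}r_m(k)(QJ)^kF$. Using $s\leq F$ and \eqref{eq:rate}, we find
\[
W_0\leq U,\qquad W_n\leq\{1+r(m)\,\nu'(W_{n-1})\}\,U .
\]
By induction, $W_n\leq2U$ for all $n$.

Let $\bar\tau=\inf\{k\geq1:\Phi_{km}\in\Cset\}$, so that $\tau_\Cset\leq m\bar\tau$. For $x\in\Cset$,
\[
\PE_x\left[\sum_{n<\tau_\Cset}r(n)f(\Phi_n)\right]\leq r(m)\sum_{k\geq0}r_m(k)\,\PE_x[F(\Phi_{km});\bar\tau>k]=r(m)\lim_nW_n(x).
\]
This is at most $2r(m)L$. As $\Cset$ is small, (iii) holds.

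\subsection{Proof of Theorem~\ref{theo:sharp}}

We may assume that $r(0)=1$.

{\bf Step 1: Construction.} Since \eqref{eq:S2} fails, there are integers $0=n_0<n_1<\cdots$ with non-decreasing gaps such that $r(n_i)\PP(\zeta+\zeta'>n_i)\geq e^{3i}$. Let $\psi$ be the concave function obtained by interpolating $\psi(n_i)=i$ linearly. Put $b(n)=e^{-\psi(n)}/r(n)$. Then $b(0)=1$, and $b$ is decreasing, log-convex and $r$-null.

Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with tail $b$. For $k\leq n$ we have $\PP(\xi_1>k)\geq e^{-\psi(n)}\PP(\zeta>k)$. Using this twice gives $\PP(\xi_1+\xi_2>n)\geq e^{-2\psi(n)}\PP(\zeta+\zeta'>n)$. Therefore
\begin{equation}
\label{eq:two}
\limsup_n\ r(n)\,\PP(\xi_1+\xi_2>n)=\infty .
\end{equation}

The sequence $u=(1+b)/2$ is log-convex, so $u(n+1)/u(n)$ increases to $1$. Let $I_1,I_2,\dots$ be i.i.d.\ on $\nset$ with $\PP(I_1\leq n)=u(n+1)/u(n)$. Consider the random exchange process \cite{HN}
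\[
\Phi_{n+1}=\max(\Phi_n-1,\ I_{n+1}).
\]
It is irreducible and aperiodic, because $I_1$ is unbounded and $\PP(I_1=0)>0$. For $n\geq1$ we have $\Phi_n=\max(\Phi_0-n,R_n)$, where $R_n=\max_{k<n}(I_{n-k}-k)$ and
\[
\PP(R_n\leq j)=u(j+n)/u(j).
\]
The chain is thus ergodic, with $\pi([0,j])=1/(1+b(j))$.

{\bf Step 2: Proof of (i).} Run a chain from $x$ and a stationary chain with the same innovations. They agree at time $n\geq\max(x,1)$ unless the second started above $n$. So $d_x(n)\leq2\pi((n,\infty))\leq2b(n)$ for these $n$.

{\bf Step 3: Proof of (ii).} The chain decreases by at most one at each step, so every small set is bounded. It therefore suffices to treat $\Cset=[0,L]$. Put $p=\pi(\Cset)$. For all $x\in\Cset$ and $n\geq0$,
\[
P^n(x,\Cset)-p=\frac{u(L+n)}{u(L)}-p=(1-p)\,\frac{b(L+n)}{b(L)} .
\]
This is the case of equality in Theorem~\ref{theo:hit}, with $g=\un_\Cset$, $\lambda=\pi$ and $\eta=0$. By log-convexity, $b(L+n)/b(L)\geq b(n)$. Hence
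\[
\PP_\pi(\tau_\Cset\geq n)\geq\PP_\pi(\sigma_\Cset>n)\geq(1-p)^2\,\PP(\xi_1+\xi_2>n),
\]
and \eqref{eq:two} gives (ii).

{\bf Step 4: Proof of (iii).} The kernel $P'$ is irreducible, aperiodic and positive recurrent. Let $\hat u$ and $\hat v$ be the generating functions of $u(n)=P^n(0,0)$ and $v(n)=P'^n(0,0)$. With $\varphi(z)=\PE z^{\xi_1}$, we have $(1-z)\hat u=1-\varphi/2$. The return time to $0$ under $P'$ is an equal mixture of $1$ and the return time under $P$. So $1/\hat v=\frac12(1-z)+\frac12(1/\hat u)$, and
\[
(1-z)\hat v=\frac{1-\varphi/2}{1-\varphi/4}=1-\sum_{j\geq1}4^{-j}\varphi^j .
\]
Comparing coefficients,
\[
v(n)-\tfrac23=\sum_{j\geq1}4^{-j}\,\PP(\xi_1+\dots+\xi_j>n)\geq\tfrac1{16}\PP(\xi_1+\xi_2>n).
\]
The series tends to zero, so $2/3$ is the stationary mass of $0$ under $P'$. By \eqref{eq:two}, $P'$ is not $r$-ergodic.

\subsection{Proof of Theorem~\ref{theo:threshold}}

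{\em Proof of (i).} In view of Theorem~\ref{theo:main}, it remains to show that $P$ is $r$-ergodic when $\beta$ is $r$-null. Take any $\Cset_0$ as in R1. The rate $r_m$ is log-concave, and $q=\Delta\ln r_m$ is square summable. The variable $\lceil\zeta/m\rceil$ has tail $r(0)/r_m$, so \eqref{eq:S2} and \eqref{eq:rate} show that $r_m\in\Lambda_\star$.

Apply Lemma~\ref{lem:split} with $F=1$. Here $e(k)\leq\beta(mk)/\pi(\Cset_0)$, so $w=r_mT$ is bounded by Proposition~\ref{prop:closure}(i). Put $t(k)=\nu\tQ^k1=\{T(k)-T(k+1)\}/\pi(s)$. Since $\Delta r_m(k)\leq q(k)r_m(k+1)$,
\begin{align*}
\pi(s)\,\Delta r_m(k)\,t(k)&\leq q(k)\{w(k)-w(k+1)+\Delta r_m(k)T(k)\}\\
&\leq q(k)\{w(k)-w(k+1)\}+r(m)\,q(k)^2\,w(k).
\end{align*}
As $q$ is non-increasing, summation by parts bounds the partial sums of the first term by $q(0)w(0)$. Hence $\sum_k\Delta r_m(k)t(k)<\infty$.

Let $a_x(k)=\tQ^k1(x)$. Its integral against $\nu\tQ^j$ is $t(j+k)\leq t(k)$, and $\pi=\pi(s)\sum_j\nu\tQ^j$. Therefore $\sum_k\Delta r_m(k)a_x(k)<\infty$ for $\pi$-a.e.\ $x$. For such an $x$, $a_x$ is the tail of a variable $Y$ with $\PE r_m(Y)<\infty$, so $a_x$ is $r_m$-null. Moreover $\PP(Y=j)=\tQ^{j-1}s(x)$, and
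\[
Q^k(x,\cdot)=\tQ^k(x,\cdot)+\sum_{j=1}^k\PP(Y=j)\,\nu Q^{k-j}.
\]
Thus $d_x(mk)\leq2a_x(k)+\PE[e(k-Y);Y\leq k]$. With $b=a_x+e$ in \eqref{eq:Z}, the right-hand side is at most a constant times $\PP(S_2>k)\leq2\PP(S_N>k)$. It is $r_m$-null by Proposition~\ref{prop:closure}(i). As $d_x$ is non-increasing, it is $r$-null.

{\em Proof of (ii).} Assume that $r(0)=1$, and let $\chi$ be the linear interpolation of $\ln r$. Put $t_j=\chi^{-1}(j)$, $n_j=\lceil t_j\rceil$ and $\ell_j=t_j-t_{j-1}$. By concavity, $\ell_j$ is non-decreasing and $\int_{t_j}^{t_{j+1}}(\chi')^2\leq1/\ell_j$ for $j\geq1$. Hence $\sum_j1/\ell_j=\infty$. Let
\[
a_j=\frac{1/\ell_j}{1/\ell_1+\dots+1/\ell_j}\in(0,1].
\]
Then $a_j\ell_j\to0$, and $\sum_ja_j=\infty$ by the Abel--Dini theorem.

Let $\Omega$ be the space of $0$--$1$ sequences $\omega=(\omega_j)_{j\geq1}$, with the product measure $\mu$ for which $\mu(\omega_j=1)=a_j$. Define a chain on the disjoint union of $\nset$ and $\Omega$ as follows. From $0$, the next state has law $\frac12\delta_0+\frac12\mu$. From $k\geq1$, the chain moves to $k-1$. From $\omega$, it moves to $n_j$ with probability $e^{-j}\omega_j$ for each $j\geq1$, and to $0$ with the remaining probability.

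The state $0$ is reached almost surely from every state, and $P(0,0)>0$. For integers $n$ with $t_{i-1}\leq n<t_i$,
\begin{align*}
r(n)\,\PE_0[(\tau_0-2-n)^+]&=\frac{r(n)}2\sum_{j\geq i}a_je^{-j}(n_j-n)\\
&\leq\sum_{j\geq i}e^{i-j}a_j\{1+(j-i+1)\ell_j\}.
\end{align*}
This is finite and tends to zero as $i\to\infty$. So the chain is ergodic and, by \eqref{eq:kac}, condition (ii) of Theorem~\ref{theo:main} holds with $\Cset=\{0\}$. It follows that $d_0$ and $\beta$ are $r$-null.

By the Borel--Cantelli lemma, $\mu$-a.e.\ $\omega$ has $\omega_j=1$ for infinitely many $j$. For these $j$,
\[
r(n_j)\,h_\omega(n_j)\geq r(n_j)e^{-j}\geq1 .
\]
By Theorem~\ref{theo:main}, $d_\omega$ is not $r$-null. The restriction of $\pi$ to $\Omega$ is a positive multiple of $\mu$, so the chain is not $r$-ergodic.

\begin{thebibliography}{99}

\bibitem{ALPW} C.~Andrieu, A.~Lee, S.~Power and A.~Q. Wang. Comparison of Markov chains via weak Poincar\'e inequalities with application to pseudo-marginal MCMC. \emph{Ann. Statist.} 50 (2022), 3592--3618.

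\bibitem{Bo} E.~Bolthausen. The Berry--Esseen theorem for strongly mixing Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} 60 (1982), 283--289.

\bibitem{BM} M.~Bre\v{s}ar and A.~Mijatovi\'c. Subexponential lower bounds for $f$-ergodic Markov processes. arXiv:2403.14826.

\bibitem{CLM} I.~Chlebicka, K.~{\L}atuszy\'nski and B.~Miasojedow. Solidarity of Gibbs samplers: the spectral gap. \emph{Ann. Appl. Probab.} 35 (2025).

\bibitem{CNW} J.~Chover, P.~Ney and S.~Wainger. Functions of probability measures. \emph{J. Analyse Math.} 26 (1973), 255--302.

\bibitem{CF} S.~B. Connor and G.~Fort. State-dependent Foster--Lyapunov criteria for subgeometric convergence of Markov chains. \emph{Stochastic Process. Appl.} 119 (2009), 4176--4193.

\bibitem{Da} F.~Daly. On strong stationary times and approximation of Markov chain hitting times by geometric sums. arXiv:1812.07896.

\bibitem{DFMS} R.~Douc, G.~Fort, E.~Moulines and P.~Soulier. Practical drift conditions for subgeometric rates of convergence. \emph{Ann. Appl. Probab.} 14 (2004), 1353--1377.

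\bibitem{EO} P.~Embrechts and E.~Omey. Functions of power series. \emph{Yokohama Math. J.} 32 (1984), 77--88.

\bibitem{FL} J.~A. Fill and V.~Lyzinski. Hitting times and interlacing eigenvalues: a stochastic approach using intertwinings. \emph{J. Theoret. Probab.} 27 (2014), 954--981.

\bibitem{Fr} J.~B.~G. Frenk. \emph{On Banach Algebras, Renewal Measures and Regenerative Processes}. CWI Tract 38, Amsterdam, 1987.

\bibitem{GLR} M.~A. Gallegos-Herrada, D.~Ledvinka and J.~S. Rosenthal. Equivalences of geometric ergodicity of Markov chains. arXiv:2203.04395.

\bibitem{GRW} M.~Gao, G.~O. Roberts and A.~Q. Wang. Weak Poincar\'e inequalities for two-component deterministic-scan Metropolis-within-Gibbs samplers. arXiv:2602.14692.

\bibitem{Gr} R.~Gr\"ubel. Functions of discrete probability measures: rates of convergence in the renewal theorem. \emph{Z. Wahrsch. Verw. Gebiete} 64 (1983), 341--357.

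\bibitem{HN} I.~S. Helland and T.~S. Nilsen. On a general random exchange model. \emph{J. Appl. Probab.} 13 (1976), 781--790.

\bibitem{JR} S.~F. Jarner and G.~O. Roberts. Polynomial convergence rates of Markov chains. \emph{Ann. Appl. Probab.} 12 (2002), 224--247.

\bibitem{KJQ} Y.~Kwon, G.~Jones and Q.~Qin. Solidarity of spectral gaps for component-wise Markov chains. arXiv:2604.23229.

\bibitem{MH} X.~Mak and J.~P. Hobert. Extensions of the solidarity principle of the spectral gap for Gibbs samplers to their blocked and collapsed variants. arXiv:2601.06745.

\bibitem{MS} M.~Meitz and P.~Saikkonen. Subgeometric ergodicity and $\beta$-mixing. arXiv:1904.07103.

\bibitem{MT} S.~P. Meyn and R.~L. Tweedie. \emph{Markov Chains and Stochastic Stability}. Springer, London, 1993.

\bibitem{NT} E.~Nummelin and P.~Tuominen. The rate of convergence in Orey's theorem for Harris recurrent Markov chains with applications to renewal theory. \emph{Stochastic Process. Appl.} 15 (1983), 295--311.

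\bibitem{Pi} E.~J.~G. Pitman. Subexponential distribution functions. \emph{J. Austral. Math. Soc. Ser. A} 29 (1980), 337--347.

\bibitem{Rio} E.~Rio. \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer, Berlin, 2017.

\bibitem{RW} M.~R\"ockner and F.-Y. Wang. Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \emph{J. Funct. Anal.} 185 (2001), 564--603.

\bibitem{SW} T.~Shimura and T.~Watanabe. Infinite divisibility and generalized subexponentiality. \emph{Bernoulli} 11 (2005), 445--469.

\bibitem{TT} P.~Tuominen and R.~L. Tweedie. Subgeometric rates of convergence of $f$-ergodic Markov chains. \emph{Adv. in Appl. Probab.} 26 (1994), 775--798.

\end{thebibliography}

\end{document}
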